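# Robustness of the contact process on scale-free geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the contact process on scale-free geometric random graphs in dimension $d\ge2$. This class includes the Poisson Boolean model, scale-free percolation and the age-dependent random connection model. Such a graph is *robust* for the contact process if the infection can survive at every positive infection rate. On trees and configuration models every power-law degree distribution leads to robustness. We show that this fails in Euclidean space, and identify exactly the parameters for which there is an extinction phase at every edge density. When long edges are rare, the degree exponent $\tau$ decides: there is an extinction phase if $\tau>d+1$, while sufficiently dense graphs are robust if $\tau\le d+1$.

**Contents**

1. Introduction and statement of the results
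2. Proofs
   - 2.1 Chains of growing stars
   - 2.2 Criteria for robustness: large degrees
   - 2.3 Criteria for robustness: long edges
   - 2.4 Criteria for non-robustness
3. Examples

## 1 Introduction and statement of the results

Let $d\ge2$ and let $\mathscr P$ be either a Poisson process of unit intensity in $\mathbb R^d$ or the lattice $\mathbb Z^d$. Give the points $x\in\mathscr P$ independent weights with
$$\mathbb P(W_x>w)=w^{-\alpha}\qquad\text{for } w\ge1 .$$
Given locations and weights, join distinct points $x,y$ independently with probability
$$p(x,y)=\min\Big\{1,\frac{\beta\,\kappa(W_x,W_y)}{|x-y|^d}\Big\}^{\delta},\qquad \kappa(v,w)=(v\vee w)(v\wedge w)^\sigma .$$
Here $\alpha>1$, $\beta>0$, $\sigma\ge0$ and $\delta\in(1,\infty]$. For $\delta=\infty$ an edge is present exactly when the minimum equals one. The resulting locally finite graph $\mathscr G$ is the *weight-dependent random connection model* of [13], parametrised as in [17]. If $\sigma<\alpha$, its degrees follow a power law with exponent $\tau=\alpha+1$.

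In the *contact process* on $\mathscr G$, every infected vertex recovers at rate one and infects each neighbour at rate $\lambda$. Let $\lambda_c$ be the infimum of the rates at which the process started from some single vertex survives with positive probability. By ergodicity $\lambda_c$ is almost surely constant. We call $\mathscr G$ *robust* (for the contact process) if $\lambda_c=0$, and *non-robust* otherwise.

Without geometry, robustness is well understood. It holds for configuration models with any power law [6], and a supercritical Galton–Watson tree is non-robust if and only if its offspring law has an exponential moment [5, 15].

For geometric graphs only parts of the picture are known. Robustness was proved for hyperbolic random graphs in [18], and by Gracar and Grauer [12] in the ultrasmall regime $\alpha<1+1/\delta$. Long extinction times for scale-free percolation with at most polylogarithmic distances were obtained in [2]. In the other direction, Ménard and Singh [20] proved non-robustness of random geometric graphs and Delaunay triangulations, whose degrees have light tails. Jahnel, Lüchtrath and Mönch [16] found non-robust scale-free graphs on the line, by a one-dimensional method. To our knowledge it has remained open whether $\mathscr G$ can be non-robust in dimension $d\ge2$ when it has an infinite component, and for which parameters.

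Our starting point is the proof of robust percolation of convex grains by Gracar, Korfhage and Mörters [14]. They build an infinite path whose grains pass an increasing sequence of size thresholds, each grain being large enough to meet the next. We carry this construction over to the contact process, which they do not consider. A vertex of degree $k$ retains the infection for a time $e^{ck}$, so it need not touch its successor: graph distance $o(k)$ is enough. The largest degree in a ball of radius $L$ is about $L^{d/\alpha}$, which points to the threshold $\alpha=d$.

Our first two theorems give criteria for robustness, and the third shows that they are optimal. Put $\beta_1=1$ in the lattice case and $\beta_1=(2+\sqrt d)^d$ in the Poisson case.

**Theorem 1.1.** *If $\alpha\le d$ and $\beta\ge\beta_1$, then $\mathscr G$ is robust.*

**Theorem 1.2.** *The graph $\mathscr G$ is robust*

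*(a) for all $\beta\ge\beta_1$, if $\delta<2$ or $\alpha<1+\sigma$;*

*(b) for all sufficiently large $\beta$, if $\delta=2$ or $\alpha=1+\sigma$.*

**Theorem 1.3.** *If $\delta>2$ and $\alpha>\max\{d,1+\sigma\}$, then $\mathscr G$ is non-robust for every $\beta>0$. More precisely, for small $\lambda>0$ and almost every realisation of $\mathscr G$, the process started from any single vertex has finite expected extinction time.*

*Remarks:*

- The three theorems together show that $\mathscr G$ is non-robust for every $\beta$ **if and only if** $\delta>2$ and $\alpha>\max\{d,1+\sigma\}$.
- Robustness needs some condition on $\beta$, as $\mathscr G$ may have no infinite component. We do not treat the supercritical values below $\beta_1$, or moderate $\beta$ in case (b).
- Theorem 1.3 and the critical case $\alpha=d$ of Theorem 1.1 are the main contributions. Theorem 1.2(a) overlaps with [2, 12].
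- For weight tails with logarithmic corrections at $\alpha=d$, we expect the answer to be governed by the growth of greedy lattice animals, for which see [3].

Theorem 1.3 rests on a deterministic criterion. The criterion of [20] gives a vertex of degree $k$ a range of influence $k^{5/2}$. The following one captures the true order $k$.

**Proposition 1.4.** *Let $o$ be a vertex of a locally finite graph. Suppose there are $K,K'<\infty$ such that every finite connected vertex set $A\ni o$ satisfies*
$$\sum_{x\in A}\deg x\le K|A|+K'.$$
*Then for $\lambda<2^{-K}$ the contact process started from $o$ has finite expected extinction time.*

We illustrate the results by four examples.

**Balls of random radius.** Consider the intersection graph of the Poisson Boolean model with intensity $u$ and radii $\mathbb P(R>r)=r^{-\nu}$, $r\ge1$, where $\nu>d$. It is

- robust if $\nu\le d^2$ and $u\ge\beta_1$,
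- non-robust for every $u$ if $\nu>d^2$.

**Scale-free percolation and the soft Boolean model.** These are the cases $\sigma=1$ and $\sigma=0$. For $\beta\ge\beta_1$ they are

- robust if $\tau\le d+1$ or $\delta<2$,
- non-robust if $\tau>d+1$ and $\delta>2$.

**The age-dependent random connection model.** This graph is robust for large $\beta$, however large its degree exponent.

**Degrees do not decide robustness.** For every $\tau>d+1$ there are a robust and a non-robust graph with degree exponent $\tau$ and the same $d$, $\beta$ and $\delta$.

### Structure of the paper

Section 2.1 collects the tools for the chain construction. Theorems 1.1 and 1.2 are proved in Sections 2.2 and 2.3, and Proposition 1.4 and Theorem 1.3 in Section 2.4. The examples are verified in Section 3.

## 2 Proofs

We use the graphical construction, with recovery marks at rate one on vertices and arrows at rate $\lambda$ on directed edges. The process is then increasing in the initial set, in the graph and in $\lambda$. We write $B_r$ for the Euclidean ball of radius $r$ about the origin. Constants $c,C\in(0,\infty)$ may change from line to line and may depend on the model parameters and on $\lambda$.

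### 2.1 Chains of growing stars

Fix $\lambda\in(0,1]$ and a locally finite graph. Let $\pi_t(x,y)$ be the probability that the process started from $x$ infects $y$ by time $t$. Define $\mu>1$ by $e^{-\mu}=e^{-1}(1-e^{-\lambda})$. For neighbours $\pi_1(x,y)\ge e^{-\mu}$, so the strong Markov property gives
$$\pi_{s+t}(x,z)\ge\pi_s(x,y)\,\pi_t(y,z),\qquad \pi_\ell(x,y)\ge e^{-\mu\ell}\ \text{ if }\operatorname{dist}(x,y)\le\ell. \tag{1}$$

A *$k$-star* consists of a vertex, its centre, and $k$ of its neighbours, the leaves. Put $\epsilon_0=(1-e^{-\lambda/4})/4$ and call the star *lit* if at least $\epsilon_0k$ leaves are infected. Estimates like the next one go back to [4, 21].

**Lemma 2.1.** *There are $c_0>0$ and $k_0$, with $e^{-c_0k_0}\le\frac14$, such that every $k$-star with $k\ge k_0$ has the following properties.*

*(i) If it is lit at time $0$, then with probability at least $1-e^{-2c_0k}$ it is lit at time $1$ and its centre is infected at some time in $[0,1]$.*

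*(ii) If its centre is infected at time $0$, then it is lit at time $1$ with probability at least $\frac13$.*

*Proof.* Call a leaf *stable* if it has no recovery mark in $[0,1]$. In the situation of (i), with probability $1-e^{-ck}$ there are at least $k/3$ stable leaves, of which at least $\epsilon_0k/3$ are initially infected. Condition on such a configuration.

Divide $[0,1]$ into $n=\lceil\eta k\rceil$ equal intervals. Call an interval *good* if the centre has no recovery mark in it and, in its first half, receives an arrow from a stable, initially infected leaf. The intervals are good independently, with probability at least $e^{-1/n}(1-e^{-\lambda\epsilon_0k/(6n)})$. This exceeds $\frac34$ if $\eta$ is small and $k$ is large. So with probability $1-e^{-ck}$ at least half of the intervals are good.

The centre is infected during the second halves of the good intervals. These form a set of length at least $\frac14$, which is independent of the arrows leaving the centre. Each stable leaf therefore receives an arrow during this set independently with probability at least $4\epsilon_0$. With probability $1-e^{-ck}$ at least $\epsilon_0k$ of them do, which proves (i).

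For (ii), the centre has no recovery mark in $[0,1]$ with probability $e^{-1}>\frac13$, and the last step applies again. ∎

A lit star can make exponentially many attempts to reach a target.

**Lemma 2.2.** *Take a $k$-star with centre $h$ and $k\ge k_0$. Let $E$ be an increasing property of the states of finitely many vertices, and let $t,M\in\mathbb N$ satisfy $M(t+1)\le e^{c_0k}$. Suppose that the process started from $h$ attains $E$ by time $t$ with probability at least $p>0$. If the star is lit at time $0$, then the probability $\rho$ of not attaining $E$ by time $M(t+1)$ satisfies*
$$\rho\le e^{-c_0k}+\frac2{Mp}\qquad\text{and}\qquad 1-\rho\ge\tfrac18\min\{1,Mp\}.$$

*Proof.* By Lemma 2.1(i) the star is lit at all integer times up to $M(t+1)$, except with probability $e^{-c_0k}$. Hence for $0\le j<M$, with probability at least $\rho-e^{-c_0k}$, the star is lit at time $j(t+1)$ and $E$ has not yet been attained. Given this, $h$ is infected within one unit of time with probability at least $\frac12$, and $E$ follows within a further time $t$ with probability at least $p$. The resulting events are disjoint for different $j$, so
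$$1-\rho\ge\tfrac12Mp\,(\rho-e^{-c_0k}).$$
The first bound follows at once. The second follows by distinguishing $\rho\le\frac12$ and $\rho>\frac12$. ∎

The next lemma is our version of the threshold chain of [14].

**Lemma 2.3.** *Suppose that for all large $n$ there are vertices $h_n$, integers $k_n\ge n$ and numbers $0\le b_n=o(k_n)$ with*
$$\deg h_n\ge k_n\qquad\text{and}\qquad \pi_{\exp(b_n)}(h_n,h_{n+1})\ge e^{-b_n}.$$
*Then, for large $n$, the process started from $h_n$ survives with positive probability.*

*Proof.* Let $S_n$ be a $k_n$-star with centre $h_n$. Apply Lemma 2.2 to $S_n$ and the property that $S_{n+1}$ is lit. By Lemma 2.1(ii) we may take $t=\lceil e^{b_n}\rceil+1$ and $p=e^{-b_n}/3$, and for large $n$ we may take $M=\lceil e^{c_0k_n/2}\rceil$. Once $S_n$ is lit, the probability that $S_{n+1}$ never becomes lit is thus at most
$$e^{-c_0k_n}+6e^{b_n-c_0k_n/2}.$$
The probability that $S_n$ is not lit $k_n$ time units later is at most $k_ne^{-2c_0k_n}$. Both bounds are summable. Starting from $h_n$ with $n$ large, with positive probability none of these failures occurs. The infection is then present at arbitrarily large times. ∎

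We return to $\mathscr G$. Since $\kappa\ge1$, for $\beta\ge\beta_1$ all pairs at distance at most $\beta_1^{1/d}$ are joined. We call these edges *short*.

**Lemma 2.4.** *There are constants $c_1,C_1>0$ depending only on $d$, and a set $\mathscr B\subset\mathscr P$ determined by the locations, such that almost surely the following holds for all large $L$ and all $\ell\in[(\log L)^2,L]$.*

*(a) Every ball of radius $\ell$ centred in $B_L$ contains between $c_1\ell^d$ and $C_1\ell^d$ points of $\mathscr B$.*

*(b) Any two points of $\mathscr B\cap B_L$ at distance at most $\ell$ are joined by a path of at most $C_1\ell$ short edges.*

*Proof.* In the lattice case take $\mathscr B=\mathbb Z^d$. In the Poisson case, declare a bond of $2\mathbb Z^d$ open if the unit cube centred at its midpoint contains a point of $\mathscr P$, and select one such point. This is Bernoulli bond percolation with parameter $1-e^{-1}>\frac12$, which is supercritical. The points selected for adjacent bonds are joined by a short edge. Let $\mathscr B$ consist of the points selected for the bonds of the infinite cluster.

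We use two facts on supercritical bond percolation.

- The probability that the infinite cluster has less than half its expected number of sites in a cube of large side $\ell$ is at most $e^{-c\ell}$, see [10, 22].
- The probability that two sites at large distance $r$ are connected, but not by a path of length at most $Cr$, is at most $e^{-cr}$, see [1, Theorem 1.1].

A union bound and the Borel–Cantelli lemma give the lower bound in (a); the upper bound is trivial. They also give a linear bound on the length of connecting paths for all pairs in $\mathscr B\cap B_{10L}$ at distance at least $(\log L)^2$. To obtain (b), pass through a third point of $\mathscr B$ at distance between $\ell$ and $5\ell$ from both given points. ∎

A vertex of weight at least $w$ is joined to all vertices within distance $w^{1/d}$. Hence, for large $L$,
$$\deg x\ge c_1w/2\qquad\text{if } x\in B_L,\ W_x\ge w \text{ and } (\log L)^{2d}\le w\le L^d. \tag{2}$$
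In Sections 2.2 and 2.3 we condition on $\mathscr P$ throughout.

### 2.2 Criteria for robustness: large degrees

Assume $\alpha\le d$ and $\beta\ge\beta_1$, and fix $\lambda\in(0,1]$. At $\alpha=d$ the largest degree in $B_L$ is only of order $L$, so the bound $e^{-\mu\ell}$ in (1) is too weak for small $\lambda$. We improve it by inserting a star near the middle of the route, on every scale. As in last passage percolation, this pays because the extra length of a detour is quadratic in its angle.

**Lemma 2.5.** *Almost surely, for all large $L\in\{2^n:n\in\mathbb N\}$ and all $x,y\in\mathscr B\cap B_{L/4}$ with $|x-y|\ge\sqrt L$,*
$$\pi_{\exp(b)}(x,y)\ge e^{-b},\qquad\text{where } b=L/(\log L)^2 .$$

*Proof.* Put $\eta=(\log L)^{-3/4}$, $r_0=\sqrt L$, $A=3\mu C_1$ and
$$f(r)=A\,r_0^{\eta}\,r^{1-\eta},\qquad s(r)=60\,\eta f(r).$$
Call $x,y\in\mathscr B$ *admissible* if $r=|x-y|$ satisfies $r\ge r_0/3$ and $\max\{|x|,|y|\}+r\le L$. We show that all admissible pairs satisfy
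$$\pi_{\exp(s(r))}(x,y)\ge e^{-f(r)}. \tag{3}$$
This suffices, because for large $L$
$$s(r)\le f(r)\le f(L)=AL\exp\big(-\tfrac12(\log L)^{1/4}\big)\le b.$$

*Finding the stars.* For an admissible pair with $r>r_0$, consider the cylinder of radius $\sqrt\eta\,r$ whose axis is the middle third of the segment $[x,y]$. It contains $c\eta^{-1/2}$ disjoint balls of radius $\sqrt\eta\,r$, and hence at least $c\eta^{(d-1)/2}r^d$ points of $\mathscr B$.

Since $s(r)\le120A\eta r$, by (2) there is a constant $A'$ such that a point of the cylinder with weight at least $A'\eta r$ has degree at least $\lceil s(r)/c_0\rceil$. Each point has such a weight with probability at least $(A'\eta r)^{-d}$. The probability that none does is at most
$$\exp\big(-c\eta^{-(d+1)/2}\big)\le\exp\big(-c(\log L)^{9/8}\big).$$
There are at most $CL^{2d}$ pairs. By the Borel–Cantelli lemma, for large $L$ every such cylinder contains a point $h\in\mathscr B$ of degree at least $\lceil s(r)/c_0\rceil$.

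*Base case.* If $r_0/3\le r\le r_0$, then $f(r)\ge Ar\ge\mu C_1r_0$ and $e^{s(r)}\ge C_1r_0$. So (3) follows from (1) and Lemma 2.4(b).

*Induction step.* Let $r>r_0$ and suppose (3) holds for admissible pairs at distance at most $0.7r$. Take $h$ as above and put $r_1=|x-h|$, $r_2=|h-y|$. For large $L$, the inequality $\sqrt{u^2+v^2}\le u+v^2/(2u)$ gives
$$r/3\le r_1,r_2\le0.7r,\qquad r_1+r_2\le(1+3\eta)r.$$
As $|h|\le\max\{|x|,|y|\}+\sqrt\eta\,r$, both $(x,h)$ and $(h,y)$ are admissible. From $f(r_i)\le3^\eta f(r)\,r_i/r$ we obtain
$$f(r_i)\le\tfrac34f(r),\qquad f(r_1)+f(r_2)\le(1+6\eta)f(r)=f(r)+\tfrac1{10}s(r). \tag{4}$$

Apply Lemma 2.2 to a star at $h$ and the property that $y$ is infected, with
$$k=\lceil s(r)/c_0\rceil,\qquad t=\lceil e^{s(r_2)}\rceil,\qquad p=e^{-f(r_2)},\qquad M=\lceil e^{s(r)/5}\rceil .$$
We have $s(r_i)\le\frac34s(r)$ and $s(r)\ge c\eta\sqrt L$. For large $L$, therefore,
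$$e^{s(r_1)}+1+M(t+1)\le e^{s(r)}\le e^{c_0k}.$$
Now let the infection pass from $x$ to $h$, light the star in one unit of time, and then reach $y$. By the induction hypothesis, Lemmas 2.1(ii) and 2.2, and (4),
$$\pi_{\exp(s(r))}(x,y)\ge\tfrac1{24}e^{-f(r_1)}\min\{1,e^{s(r)/5-f(r_2)}\}\ge\tfrac1{24}\min\{e^{-3f(r)/4},e^{s(r)/10-f(r)}\}.$$
For large $L$ the right-hand side is at least $e^{-f(r)}$. ∎

*Proof of Theorem 1.1.* The probability that no point of $\mathscr B$ within distance $2^{n-3}$ of $2^ne_1$ has weight at least $2^n/n$ is at most $e^{-cn^d}$. So almost surely such a point $h_n$ exists for all large $n$. By (2) its degree is at least $k_n=\lfloor c2^n/n\rfloor$.

Lemma 2.5 with $L=2^{n+4}$ applies to $h_n$ and $h_{n+1}$. It gives the hypothesis of Lemma 2.3 with $b_n\le C2^n/n^2=o(k_n)$. Hence $\lambda_c\le\lambda$, and $\lambda$ was arbitrary. ∎

### 2.3 Criteria for robustness: long edges

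Under the assumptions of Theorem 1.2, long edges make graph distances smaller than the degrees of the largest stars. The recursion we use is of a type familiar from long-range percolation [7].

We first separate the randomness used for stars from that used for paths. For $x\in\mathscr P$ let $\Pi_x,\Pi_x'$ be independent Poisson processes on $(1,\infty)$, each with an expected number $\frac12w^{-\alpha}$ of points above $w$. As $1-e^{-w^{-\alpha}}\le w^{-\alpha}$, we may couple them with the weights so that $W_x$ is at least as large as every point of $\Pi_x\cup\Pi'_x$. Let $x,y$ be joined if $U_{xy}\le p(x,y)$, where the $U_{xy}$ are independent uniform variables. Put $\epsilon=1/(5\alpha)$.

**Lemma 2.6.** *Under the assumptions of Theorem 1.2, almost surely for all large $L$ and all $x,y\in\mathscr B\cap B_L$,*
$$\mathbb E\big[\operatorname{dist}(x,y)\,\big|\,\mathscr P,\Pi'\big]\le CL^{2\epsilon}.$$

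*Proof.* Fix an integer $K$ with $K^\epsilon\ge30$. Put $\ell_j=L^\epsilon K^j$, let $J$ be minimal with $\ell_J\ge2L$, and put $R=L+\ell_J$. We use Lemma 2.4 in $B_R$.

Edges of *level* $0$ are the short edges. For $j\ge1$ we define the edges of level $j$ in one of two ways, according to which assumption holds.

- If $\delta\le2$, they are the pairs $u,v$ with $2\ell_{j-1}<|u-v|\le2\ell_j$ and $U_{uv}\le(\beta(2\ell_j)^{-d})^\delta$.
- If $\alpha\le1+\sigma$, define $w_j$ by $\beta w_j^{1+\sigma}=(2\ell_j)^d$. They are the pairs with $|u-v|\le2\ell_j$ for which both $\Pi_u$ and $\Pi_v$ meet $(w_j,w_{j+1}]$.

For large $L$ these are edges of $\mathscr G$. Different levels are independent of each other and of $\Pi'$.

Let $x,y\in B_R$ satisfy $10\ell_{j-1}<|x-y|\le\ell_j$. A *shortcut* is an edge of level $j$ joining a point of $\mathscr B$ within distance $\ell_{j-1}$ of $x$ to one within distance $\ell_{j-1}$ of $y$. By Lemma 2.4(a), the probability that there is no shortcut is in the two cases at most
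$$\exp\big(-c\,\beta^\delta\ell_j^{\,d(2-\delta)}\big),\qquad\text{respectively}\qquad 2\exp\big(-c\,\beta^{\frac\alpha{1+\sigma}}\ell_j^{\,d(1-\frac\alpha{1+\sigma})}\big),$$
where $c$ does not depend on $\beta$. This is at most $1/K$ for large $L$ in case (a) of the theorem, and for large $\beta$ in case (b).

Let $D_j$ be the graph distance using levels $0,\dots,j$. Let $e_j$ be the maximum of $\mathbb E D_j(x,y)$ over $x,y\in\mathscr B\cap B_{R-\ell_j}$ with $|x-y|\le\ell_j$. Then $e_j\ge1$, and $e_0\le C_1L^\epsilon$.

Take such a pair at level $j\ge1$. Divide $[x,y]$ into $n=\lceil3|x-y|/\ell_{j-1}\rceil\le3K$ equal parts, and replace each interior division point by a point of $\mathscr B$ within distance $\ell_{j-1}/3$. Consecutive points lie in $B_{R-\ell_{j-1}}$ and are at distance at most $\ell_{j-1}$. Hence
$$\mathbb ED_{j-1}(x,y)\le n\,e_{j-1}.$$
If $|x-y|\le10\ell_{j-1}$, then $n\le30$. Otherwise condition on the edges of level $j$ and use a shortcut if there is one. By independence of the levels,
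$$\mathbb ED_j(x,y)\le2e_{j-1}+1+\tfrac1K\cdot3Ke_{j-1}\le6e_{j-1}.$$
Thus $e_j\le30e_{j-1}$, and $e_J\le C_1L^\epsilon K^{\epsilon J}\le CL^{2\epsilon}$. ∎

*Proof of Theorem 1.2.* Let $h_n$ be the lexicographically first $x\in\mathscr B\cap B_{2^n}$ for which $\Pi'_x$ has a point above $2^{4\epsilon n}$. Since $4\epsilon\alpha<d$, it almost surely exists for all large $n$. By (2) its degree is at least $k_n=\lfloor c2^{4\epsilon n}\rfloor$.

By Lemma 2.6, Markov's inequality and the Borel–Cantelli lemma, $\operatorname{dist}(h_n,h_{n+1})\le2^{3\epsilon n}$ for all large $n$. In view of (1), Lemma 2.3 applies for every $\lambda\in(0,1]$ with $b_n=\mu2^{3\epsilon n}$. ∎

### 2.4 Criteria for non-robustness

To prove Proposition 1.4 we dominate the contact process by a reversible process of subtrees. This process is modelled on the reversible growth model on trees studied by Puha [23]. On trees, the resulting bound is closely related to the recursion in [5].

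*Proof of Proposition 1.4.* First let the graph be finite. Define a process $(T_t)$ whose states are $\emptyset$ and the subtrees containing $o$, viewed as rooted at $o$. It starts from $\{o\}$ and uses the same graphical construction as the contact process:

- an arrow from $x\in T$ to $y\notin T$ attaches $y$ to $T$ by the edge $xy$;
- a recovery mark removes a vertex of $T$ if that vertex has no children, and is ignored otherwise.

Every transition preserves the property that all infected vertices belong to $T_t$. So the contact process is extinct by the time $\zeta$ at which $T_t$ reaches $\emptyset$.

Add a transition from $\emptyset$ to $\{o\}$ at rate one. The chain is then irreducible, and it satisfies detailed balance for the weights $1$ at $\emptyset$ and $\lambda^{|T|-1}$ at a tree $T$ with $|T|$ vertices. The long-run fraction of time spent at $\emptyset$ equals $1/(1+\mathbb E\zeta)$. Comparing this with the stationary distribution gives
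$$\mathbb E\zeta=\sum_{T\ni o}\lambda^{|T|-1}. \tag{5}$$
On an infinite graph every infection path lies in a finite subgraph. By monotone convergence, the sum in (5) over all finite subtrees still bounds the expected extinction time.

It remains to count subtrees. Order the edges at every vertex and explore a subtree breadth first from $o$. At each vertex write one bit per incident edge, recording whether that edge leads to a child. For a subtree with $n$ vertices this takes at most $Kn+K'$ bits, and the string padded with zeros determines the subtree. There are therefore at most $2^{Kn+K'}$ such subtrees, and (5) converges for $\lambda<2^{-K}$. ∎

From now on assume $\delta>2$ and $\alpha>\max\{d,1+\sigma\}$. We check the hypothesis of Proposition 1.4 by sorting the edges according to their length.

An edge has *scale* $i\ge1$ if its length lies in $(2^{i-1},2^i]$, and scale $0$ if its length is at most one. Let $\mathcal Q_i$ be the partition of $\mathbb R^d$ into the cubes $2^i(z+[0,1)^d)$ with *index* $z\in\mathbb Z^d$. For $Q\in\mathcal Q_i$ let $X_Q$ be the number of edges of scale $i$ with an endpoint in $Q$.

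These edges lie in the concentric cube $3Q$. So for fixed $i$, the variables $X_Q$ with indices in one residue class modulo $3$ are independent. For integers $i,m\ge0$ put
$$y_{i,m}=\max\{2^{m(d-1)/d},\,2^{m-i}\}.$$

**Lemma 2.7.** *There is $\eta>0$ such that, for all $i,m\ge0$ and $Q\in\mathcal Q_i$,*
$$\mathbb P(X_Q\ge2^m)\le C\,2^{-\eta(i+m)}\,y_{i,m}^{-d}.$$

*Proof.* Increasing $\sigma$ only adds edges, so we may assume that $a=1+\sigma$ lies in $(d,\alpha)$. Choose $\epsilon\in(0,1)$ with $2(1+\epsilon)\le\delta$ and $a(1+\epsilon)<\alpha$, and put $V=2^{id}$. Checking the cases $v\ge w$ and $v\le w$ shows that
$$\kappa(v,w)\le v^\theta w^{a-\theta}\qquad\text{for }1\le\theta\le\sigma .$$

Let $1\le k\le d-1$, and take $\theta=a/(k+1)\in[1,\sigma]$ and $s=(1+\epsilon)(k+1)/k\le\delta$. A pair at a distance of scale $i$ is joined with probability at most $C(\kappa/V)^s$. Given the weights, the probability that $x_0$ is joined to each of $x_1,\dots,x_k$ by an edge of scale $i$ is therefore at most
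$$C\prod_{j=1}^k\big(W_{x_0}^\theta W_{x_j}^{a-\theta}/V\big)^s=CV^{-(1+\epsilon)(k+1)}\prod_{j=0}^kW_{x_j}^{a(1+\epsilon)}.$$
The last product has finite expectation. Sum over the locations in $3Q$, using the Mecke formula in the Poisson case. This shows that the expected number of $k$-stars in $3Q$ made of edges of scale $i$ is at most $CV^{-\epsilon}$. For $k=d$ we ignore one of the edges and get the bound $CV^{1-\epsilon}$.

The power $X_Q^q$ counts $q$-tuples of edges. The graph formed by such a tuple has a spanning subgraph consisting of vertex-disjoint stars, each with at least one edge; any minimal edge cover will do. Each collection of stars arises from a bounded number of tuples. Given the locations, vertex-disjoint stars are present independently, so their expected counts multiply. Hence
$$\mathbb EX_Q^{d-1}\le CV^{-\epsilon},\qquad\mathbb EX_Q^d\le CV^{1-\epsilon}.$$

Markov's inequality now gives $\mathbb P(X_Q\ge2^m)\le CV^{-\epsilon}y_{i,m}^{-d}$. If $2^m\le V^3$, this proves the claim with $\eta=\epsilon/6$.

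If $2^m>V^3$, we use $X_Q\le|\mathscr P\cap3Q|^2$, which gives $\mathbb EX_Q^q\le CV^{2q}$ for each fixed $q$. With $q=3(d+2)$ we obtain $\mathbb P(X_Q\ge2^m)\le C2^{-m(d+2)}$. This suffices because $y_{i,m}\le2^m$ and $i\le m$. ∎

An *animal* is a finite connected set $\Gamma\subset\mathbb Z^d$. We identify it with the union of the cubes $z+[0,1)^d$, $z\in\Gamma$, and write $|\Gamma|$ for its number of sites. For $Q\in\mathcal Q_i$ put
$$Y_Q=\max\{2^iX_Q^{(d-1)/d},\,X_Q\},$$
and call $Q$ *$j$-heavy* if $2^iX_Q\ge2^j$. The next lemma adapts an argument for greedy lattice animals [8, 19].

**Lemma 2.8.** *For every $\epsilon>0$ there is $j\in\mathbb N$ such that, with probability at least $\frac12$, every animal $\Gamma\ni0$ satisfies*
$$\sum_{Q\ j\text{-heavy},\ Q\cap\Gamma\ne\emptyset}Y_Q\le\epsilon|\Gamma| ,$$
*where the sum runs over cubes of all scales.*

*Proof.* Fix $i$, $m$ and a residue class modulo $3$. Mark the cubes $Q\in\mathcal Q_i$ in this class with $X_Q\ge2^m$. They are marked independently, each with the same probability $p$. Put $\ell=y_{i,m}2^{\eta(i+m)/(2d)}\ge1$.

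Call a sequence of $n\ge1$ distinct marked indices $z_1,\dots,z_n$ *dense* if, with $z_0=0$,
$$\sum_{k=1}^n|z_k-z_{k-1}|_1\le(\ell+d)n.$$
The expected number of dense sequences of length $n$ is at most
$$p^ne^{(1+d/\ell)n}\Big(\sum_{z\in\mathbb Z^d}e^{-|z|_1/\ell}\Big)^n\le(Cp\ell^d)^n .$$
By Lemma 2.7, a dense sequence exists with probability at most $C2^{-\eta(i+m)/2}$.

Suppose there is none, and let $\Gamma\ni0$ meet $n\ge1$ marked cubes. A walk from $0$ around a spanning tree of $\Gamma$ visits all of them in at most $2|\Gamma|$ steps. Listing their indices in order of first visit gives
$$\sum_{k=1}^n|z_k-z_{k-1}|_1\le2^{1-i}|\Gamma|+dn.$$
As this sequence is not dense, $n\le2^{1-i}|\Gamma|/\ell$.

A cube with $2^m\le X_Q<2^{m+1}$ has $Y_Q\le2^{i+1}y_{i,m}$. Such cubes in our class therefore contribute at most $4|\Gamma|2^{-\eta(i+m)/(2d)}$ to the sum, and they can be $j$-heavy only if $i+m\ge j$. Sum the failure probabilities and the contributions over the $3^d$ classes and all $i,m$ with $i+m\ge j$. For large $j$ the first sum is at most $\frac12$ and the second at most $\epsilon|\Gamma|$. ∎

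*Proof of Theorem 1.3.* We start with a standard geometric fact. Any $n\ge1$ points in a cube $3Q$, $Q\in\mathcal Q_i$, are covered by an animal of size at most $C_22^in^{(d-1)/d}$, where $C_2$ depends only on $d$. Indeed, write $\ell=3\cdot2^i$. If $n\ge\ell^d$, take the whole cube. Otherwise take a grid of axis-parallel lines of mesh $\lceil\ell n^{-1/d}\rceil$ in the cube, and join each point to the grid by a shortest lattice path.

Apply Lemma 2.8 with $\epsilon=1/(4C_2)$ and work on the event found there. Let $o$ be a vertex and $A\ni o$ a finite connected vertex set. Let $N$ be the size of a smallest animal that contains $0$ and covers $A$. The family $\mathcal H$ of $j$-heavy cubes meeting $A$ satisfies
$$\sum_{Q\in\mathcal H}Y_Q\le\epsilon N .$$

An edge of scale $i$ at $x\in A$ is counted by $X_Q$, where $Q\in\mathcal Q_i$ is the cube containing $x$. If this cube is not $j$-heavy, then $i<j$ and $X_Q<2^j$. Hence
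$$\sum_{x\in A}\deg x\le j2^j|A|+\epsilon N. \tag{6}$$

To bound $N$, fix a spanning tree of $A$ and build an animal from the following pieces.

- A lattice path from $0$ to the unit cube containing $o$, with $N_o$ sites, say.
- For each tree edge of scale less than $j$, a lattice path of at most $C2^j$ sites covering its endpoints.
- For each $Q\in\mathcal H$ that counts a tree edge, an animal covering the endpoints of all edges counted by $X_Q$. There are at most $2X_Q$ endpoints, so size $2C_2Y_Q$ suffices.

Every tree edge of scale at least $j$ is counted by a cube in $\mathcal H$. Thus the two endpoints of each tree edge are covered by a common piece, and the union of the pieces is an animal that contains $0$ and covers $A$. By minimality,
$$N\le N_o+C2^j|A|+2C_2\epsilon N=N_o+C2^j|A|+N/2 .$$
So $N\le2N_o+2C2^j|A|$. Together with (6) this gives the hypothesis of Proposition 1.4 at every vertex $o$, with a deterministic constant $K$ and with $K'=2\epsilon N_o$.

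The event that this hypothesis holds at every vertex, with this $K$ and some finite $K'$, is translation invariant and has probability at least $\frac12$. By ergodicity it has probability one. Proposition 1.4 now gives the theorem for all $\lambda<2^{-K}$. ∎

## 3 Examples

### 3.1 Balls of random radius

Put $W_x=R_x^d$, so that $\alpha=\nu/d$, and rescale space to unit intensity. The sum of two radii lies between their maximum and twice their maximum. So the intersection graph contains the graph $\mathscr G$ with $\sigma=0$, $\delta=\infty$ and $\beta=u$, and is contained in the one with $\beta=2^du$. Theorem 1.1 gives robustness for $\nu\le d^2$ and $u\ge\beta_1$. Theorem 1.3 gives non-robustness for $\nu>d^2$.

For percolation the situation is different. Gouéré [11] showed that the model has a subcritical phase of intensities for every $\nu>d$.

### 3.2 Scale-free percolation and the soft Boolean model

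For $\sigma\le1$ we have $\max\{d,1+\sigma\}=d$, and $\alpha>d$ means $\tau>d+1$. The claims are then Theorems 1.1, 1.2(a) and 1.3. In dimension $d\ge3$ the robust range includes degree distributions of finite variance, even when long edges are rare.

Non-robustness passes to subgraphs. Since $1-e^{-t}\le\min\{1,t\}$, it also holds for the exponential form of the connection probability used in [9].

### 3.3 The age-dependent random connection model

Here vertices have uniform birth times $t_x\in(0,1)$, and the kernel is $(t_x\wedge t_y)^{-\gamma}(t_x\vee t_y)^{\gamma-1}$ for some $\gamma\in(0,1)$. With $W_x=t_x^{-\gamma}$ this is our model with $\alpha=1/\gamma$ and $\sigma=\alpha-1$. Theorem 1.2(b) gives robustness for every $\gamma$ and $\delta$ once $\beta$ is large.

### 3.4 Degrees do not decide robustness

Take the Poisson case with $\alpha>d$, $\delta>2$ and $\beta\ge\beta_1$. A vertex of weight $w$ has a Poisson degree with mean proportional to $\mathbb E\kappa(w,W)$. This mean is of order $w$ whenever $\sigma<\alpha$. The graphs with $\sigma=0$ and with $\sigma=\alpha-\frac12$ therefore both have degree exponent $\alpha+1$. The first is non-robust by Theorem 1.3, and the second is robust by Theorem 1.2(a).
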